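\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rn}{{\sim}}
\newcommand{\lt}{{-}}
\newcommand{\To}{\Longrightarrow}
\newcommand{\ve}{\varepsilon}
\newcommand{\at}[1]{\mathsf{#1}}
\newcommand{\ia}[1]{\bar{\mathsf{#1}}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\rl}[3]{\dfrac{#1}{#2}\;{\scriptstyle(\mathrm{#3})}}

\begin{document}

\title{Freely adjoining complements to a bimonoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bimonoid is a poset with two monoid structures related by the linear distributive laws. Galatos and P\v{r}enosil embedded every commutative bimonoid, and every commutative lattice-ordered bimonoid, into one in which all elements have complements. They left the noncommutative case open. We settle both forms of this problem, and the answers are opposite. Following the method by which Clarke, Scherer and Zeilberger construct free bifibrations, we adjoin complements through a sequent calculus whose rules only multiply and factor elements of the given bimonoid. Each branch of a derivation traces a zigzag, and we show that zigzags can be straightened. It follows that every bimonoid embeds into a complete involutive residuated lattice. On the other hand, two derivations of the same shape of sequent may need incompatible straightenings. From this we extract a finite lattice-ordered bimonoid with a binary join that no embedding into a complemented bimonoid preserves. In particular, Shulman's coproduct-preserving $*$-autonomous envelope of a linearly distributive category has no nonsymmetric counterpart.
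\end{abstract}

\maketitle

\section*{Introduction}

A \emph{bimonoid} is a poset $A$ with two order-preserving monoid structures $(\cdot,1)$ and $(+,0)$, not necessarily commutative, which satisfy the \emph{linear distributive laws}
\begin{equation}\label{eq:D}
x\cdot(y+z)\le (x\cdot y)+z,\qquad\qquad (x+y)\cdot z\le x+(y\cdot z).
\end{equation}
It is an \emph{$\ell$-bimonoid} if $A$ is a lattice, $\cdot$ distributes over binary joins, and $+$ distributes over binary meets, on both sides. A homomorphism of bimonoids is a monotone map preserving the two monoid structures, and an embedding is a homomorphism that reflects the order. For $\ell$-bimonoids one asks in addition that joins and meets be preserved.

An element $y$ is a \emph{right complement} of $x$, and $x$ is a \emph{left complement} of $y$, when
\[
x\cdot y\le 0\qquad\text{and}\qquad 1\le y+x .
\]
A bimonoid is \emph{complemented} if every $x$ has a right complement $\rn x$ and a left complement $\lt x$. In a bounded distributive lattice, with meet and join as the two operations, these are Boolean complements. In an ordered monoid, with the two operations equal, they are adjoints. For binary relations under relative product and relative sum, both are the complement of the converse.

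In a complemented bimonoid, \eqref{eq:D} gives
\begin{equation}\label{eq:res}
x\cdot z\le y\iff z\le \rn x+y,\qquad\qquad z\cdot x\le y\iff z\le y+\lt x .
\end{equation}
Hence multiplication preserves every join that exists. The maps $\rn$ and $\lt$ are mutually inverse and order-reversing, they exchange $0$ and $1$, and
\[
\rn(x\cdot y)=\rn y+\rn x,\qquad \rn(x+y)=\rn y\cdot\rn x .
\]
Complemented $\ell$-bimonoids are term-equivalent to involutive residuated lattices \cite{GP23}, the algebraic models of noncommutative classical linear logic \cite{Abr91}. In categorical language, bimonoids are the posetal linearly distributive categories of Cockett and Seely \cite{CS97}, complements are linear adjoints \cite{CKS00}, and complemented bimonoids are the posetal nonsymmetric $*$-autonomous categories.

This paper is about the following pair of questions.
\begin{quote}
\emph{Does every bimonoid embed into a complemented bimonoid? Does every $\ell$-bimonoid embed into a complemented $\ell$-bimonoid?}
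\end{quote}
Logically, they ask whether negation is conservative over the negation-free fragment of noncommutative linear logic in the presence of arbitrary nonlogical axioms. Galatos and P\v{r}enosil \cite{GP23} answered both positively for commutative structures and left the noncommutative case open. Shulman \cite{Shu21} proved the corresponding theorem for symmetric linearly distributive categories, with an embedding that can be made to preserve nonempty limits and colimits. Without commutativity, the first question has a positive answer when the two operations coincide, because duals can be freely adjoined to a monoidal category \cite{Del20,CSV21}.

Our method comes from the construction of free bifibrations by Clarke, Scherer and Zeilberger \cite{CSZ25}. They add adjoints to an arbitrary base category through a cut-free sequent calculus whose rules multiply and factor arrows of the base. A derivation is then a linear stack of steps, and properties of the free construction are obtained by bringing stacks to a normal form. We do the same with a bimonoid as the base. Derivations are now trees, but each branch is a stack, and it traces a walk on the integers recording how many times a complement has been taken. A step up followed by a step down, or the reverse, can always be traded for a multiplication in the base. This normal form theorem answers the first question positively (Theorem~\ref{thm:A}).

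The second question has a negative answer. In a complemented bimonoid with $0\le1$, the hypotheses
\begin{equation}\label{eq:hyp}
e\le b,\qquad e\le d,\qquad 1\le (b\vee d)+s,\qquad 1\le g+(c\cdot e)
\end{equation}
imply
\begin{equation}\label{eq:concl}
e\;\le\; d+g+\bigl(c\cdot(b+s+e)\bigr).
\end{equation}
The proof splits into the cases $b$ and $d$, and the two cases cancel the same six letters in two crossing ways. Either case can be carried out without complements, but not both at once. We construct a finite $\ell$-bimonoid with $0\le 1$ in which \eqref{eq:hyp} holds and \eqref{eq:concl} fails (Theorem~\ref{thm:B}).

\medskip\noindent\textbf{Outline of the paper.}
Section~\ref{sec:calc} introduces the sequent calculus, and Section~\ref{sec:zig} proves the normal form theorem. Section~\ref{sec:compl} uses it to build the complemented completion of a bimonoid. Section~\ref{sec:counter} gives the counterexample for $\ell$-bimonoids. Section~\ref{sec:concl} lists some questions that remain.

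\medskip\noindent\textbf{Remark.}
No proof theory is assumed. Apart from the elementary facts about complements and residuated lattices recalled in the text, the proofs are self-contained. Section~\ref{sec:counter} can be read directly after this introduction.

\section{Sequent calculus}\label{sec:calc}

Fix a bimonoid $A$. In this section we set up a calculus for inequalities between products of iterated complements of elements of $A$. It has no rule for introducing a pair of complementary letters and no rule for splitting a letter in two. Showing that the missing rules are admissible is the work of the next two sections.

\subsection{Levels, letters and sequents}

Taking complements reverses the order and exchanges the two operations. Accordingly, for $k\in\mathbb Z$ we define a bimonoid $A_k$ on the underlying set of $A$. For even $k$ we put $A_k=A$, and for all $k$ we require
\begin{equation}\label{eq:levels}
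\begin{gathered}
x\le_{k\pm1}y\iff y\le_k x,\qquad 1_{k\pm1}=0_k,\qquad 0_{k\pm1}=1_k,\\
x\cdot_{k\pm1}y=y+_kx,\qquad x+_{k\pm1}y=y\cdot_kx .
\end{gathered}
\end{equation}
The two laws \eqref{eq:D} for $A_{k\pm1}$ are the two laws for $A_k$ with the variables renamed.

A \emph{letter} is a symbol $a^{(k)}$ with $a\in A$ and $k\in\mathbb Z$. We call $k$ its \emph{level}, and think of the letter as $\rn^k a$, where $\rn^{-1}=\lt$. \emph{Operations written inside a letter of level $k$ are always those of $A_k$.} For example, $(a\cdot b)^{(1)}$ is the letter of level $1$ on the element $b+a$ of $A$. A \emph{word} is a finite sequence of letters, and $\ve$ is the empty word. A \emph{sequent} has the form $w\To c^{(k)}$, where $w$ is a word.

\subsection{Inference rules and derivations}

The calculus has three rules concerning a single letter,
\[
\rl{}{a^{(k)}\To a^{(k)}}{ax}\qquad
\rl{}{\ve\To 1^{(k)}}{one}\qquad
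\rl{w\To a^{(k)}\quad a\le_k b}{w\To b^{(k)}}{ord}
\]
one rule that multiplies in the base,
\[
\rl{u\To a^{(k)}\qquad v\To b^{(k)}}{uv\To (a\cdot b)^{(k)}}{mul}
\]
and two rules that cancel a summand against its complement:
\[
\rl{u\To a^{(k-1)}\quad v\To (a+c)^{(k)}}{uv\To c^{(k)}}{left}\qquad
\rl{u\To (c+a)^{(k)}\quad v\To a^{(k+1)}}{uv\To c^{(k)}}{right}
\]
From now on, asserting a sequent means asserting that it is derivable.

The calculus has a \emph{mirror symmetry}. Reverse both operations of $A$, reverse all words, and negate all levels. This gives a derivation over another bimonoid, with (left) and (right) exchanged. So a statement proved for all bimonoids also holds in mirror image.

\begin{lem}[Cut]\label{lem:cut}
If $w\To a^{(k)}$ and $u\,a^{(k)}v\To c^{(j)}$, then $uwv\To c^{(j)}$.
\end{lem}
\begin{proof}
The displayed occurrence of $a^{(k)}$ comes from exactly one instance of (ax) in the second derivation. Replace that instance by the first derivation.
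\end{proof}

\begin{lem}\label{lem:empty}
We have $\ve\To a^{(k)}$ if and only if $1_k\le_k a$.
\end{lem}
\begin{proof}
Sufficiency is (one) followed by (ord). For necessity, use induction on the derivation. The rules (one), (ord) and (mul) are clear. In (left), the first premise gives $1_{k-1}\le_{k-1}a$, that is, $a\le_k0_k$. The second then gives $1\le a+c\le c$ in $A_k$. The rule (right) is the mirror image.
\end{proof}

\subsection{Interpreting derivations in any complemented bimonoid}

Let $f:A\to B$ be a homomorphism into a complemented bimonoid. Interpret $a^{(k)}$ as $\rn^kf(a)$, and a word as the product of its letters.

\begin{prop}\label{prop:sound}
If $w\To c^{(k)}$, then the interpretation of $w$ is below that of $c^{(k)}$.
\end{prop}
\begin{proof}
By \eqref{eq:levels}, the map $a\mapsto\rn^kf(a)$ is a homomorphism $A_k\to B$. This covers the first four rules. The last two follow from $\lt x\cdot(x+z)\le z$ and $(z+x)\cdot\rn x\le z$, which are consequences of \eqref{eq:D}.
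\end{proof}

\subsection{Related work}

Words of integer-indexed adjoints, reduced by contractions alone, are Lambek's description of free pregroups \cite{Lam99}. There, a contraction erases two letters. Here it leaves a remainder $c$, which is found by factoring an element of the base as a sum. The use of factorizations in the base as the side conditions of the rules follows \cite{CSZ25}.

\section{Zigzags and their normal forms}\label{sec:zig}

We now analyse a derivation along one branch. The aim is Proposition~\ref{prop:inv}, which says that a letter at either end of a word can be moved to the other side of the sequent.

\subsection{From derivations to chains}

\begin{defi}
A \emph{step} leads from one letter to another and carries a \emph{side word} $u$. There are five kinds of step.
\begin{itemize}
\item[(O)] From $p^{(k)}$ to $q^{(k)}$, where $u=\ve$ and $p\le_kq$.
\item[(M)] From $p^{(k)}$ to $(a\cdot p)^{(k)}$, where $u\To a^{(k)}$.
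\item[(L)] From $(a+q)^{(k)}$ to $q^{(k)}$, where $u\To a^{(k-1)}$.
\item[($\dn$)] From $p^{(k+1)}$ to $q^{(k)}$, where $u\To(q+p)^{(k)}$.
\item[($\up$)] From $p^{(k-1)}$ to $q^{(k)}$, where $u=\ve$ and $1\le p+q$ in $A_k$.
\end{itemize}
A \emph{chain} is a finite, possibly empty, sequence of consecutive steps. Its \emph{word} is the concatenation of the side words, with later steps further to the left. A chain is \emph{flat} if it has no step $(\up)$ or $(\dn)$, and \emph{monotone} if it does not have steps of both these kinds.
\end{defi}

\begin{lem}\label{lem:chain}
We have $w\,y^{(j)}\To c^{(k)}$ if and only if there is a chain from $y^{(j)}$ to $c^{(k)}$ with word $w$.
\end{lem}
\begin{proof}
Given a derivation, follow the branch from the axiom for the last letter $y^{(j)}$ down to the root. An instance of (ord) on this branch is a step (O). If the branch enters (mul), (left) or (right) through the second premise, we obtain a step (M), (L) or $(\dn)$ respectively.

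If it enters through the first premise, then the second premise has an empty word, and Lemma~\ref{lem:empty} applies. For (mul) we have $1\le b$, so $a\le a\cdot b$, and this is a step (O). For (right) we have $a\le_k0_k$, so $c+a\le c$, and this is again a step (O). For (left) we obtain a step $(\up)$.

Conversely, start from the axiom for $y^{(j)}$ and apply the rule corresponding to each step, using Lemma~\ref{lem:empty} for $(\up)$.
\end{proof}

\subsection{Flat chains}

A flat chain can carry an additional summand along with it. It can also be traversed backwards, one level lower.

\begin{lem}\label{lem:flat}
Suppose there is a flat chain from $p^{(k)}$ to $q^{(k)}$ with word $v$. Then for every $z\in A$:
\begin{enumerate}
\item[(a)] $v\,(p+z)^{(k)}\To(q+z)^{(k)}$;
\item[(b)] $(z+q)^{(k-1)}\,v\To(z+p)^{(k-1)}$;
\item[(c)] if $v=\ve$, then $p\le_kq$.
\end{enumerate}
\end{lem}
\begin{proof}
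The three properties hold for the empty chain and are closed under concatenation of chains, by Lemma~\ref{lem:cut}. It remains to check single steps. For (O) they follow from monotonicity, since $p\le_kq$ means $q\le_{k-1}p$.

Consider a step (M), so that $v\To a^{(k)}$ and $q=a\cdot_kp=p+_{k-1}a$. For (a), apply (mul) and then $a\cdot(p+z)\le(a\cdot p)+z$. For (b), apply (right) to $(z+p+a)^{(k-1)}$ and $v\To a^{(k)}$. For (c), Lemma~\ref{lem:empty} gives $1_k\le_ka$.

Consider a step (L), so that $v\To a^{(k-1)}$ and $p=a+_kq=q\cdot_{k-1}a$. For (a), apply (left) to $v\To a^{(k-1)}$ and $(a+q+z)^{(k)}$. For (b), apply (mul) at level $k-1$ and then $(z+q)\cdot a\le z+(q\cdot a)$ in $A_{k-1}$. For (c), Lemma~\ref{lem:empty} gives $a\le_k0_k$.
\end{proof}

\subsection{Straightening zigzags}

\begin{thm}\label{thm:nf}
For every chain there is a monotone chain with the same endpoints and the same word.
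\end{thm}
\begin{proof}
A chain that is not monotone contains a step $(\up)$ and a step $(\dn)$ separated only by a flat chain. We replace this segment by a flat chain with the same endpoints and word. The number of non-flat steps decreases, so repeating the operation proves the theorem. Let the segment lead from $y^{(k)}$ to $c^{(k)}$, and let $v$ be the word of its flat middle part. Unindexed operations are those of $A_k$.

\emph{Up, then down.} The segment has the form
\[
y^{(k)}\;\xrightarrow{\ \up\ }\;p^{(k+1)}\;\xrightarrow{\ \text{flat}\ }\;q^{(k+1)}\;\xrightarrow{\ \dn\ }\;c^{(k)} .
\]
The condition on the first step, $1_{k+1}\le_{k+1}y+_{k+1}p$, says that $p\cdot y\le0$. The last step has a side word $u\To(c+q)^{(k)}$, and the word of the segment is $uv$. Lemma~\ref{lem:flat}(b) gives $(c+q)^{(k)}v\To(c+p)^{(k)}$, so $uv\To(c+p)^{(k)}$ by cut. Moreover
\[
(c+p)\cdot y\le c+(p\cdot y)\le c .
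\]
We may therefore use a step (M) with side word $uv$, followed by a step (O).

\emph{Down, then up.} The segment has the form
\[
y^{(k)}\;\xrightarrow{\ \dn\ }\;p^{(k-1)}\;\xrightarrow{\ \text{flat}\ }\;q^{(k-1)}\;\xrightarrow{\ \up\ }\;c^{(k)} .
\]
The first step has a side word $u\To(p+y)^{(k-1)}$, the last step says that $1\le q+c$, and the word of the segment is $vu$. Lemma~\ref{lem:flat}(a) and cut give $vu\To(q+y)^{(k-1)}$. The element in this letter is $a=q+_{k-1}y=y\cdot q$, and
\[
y\le y\cdot(q+c)\le(y\cdot q)+c=a+c .
\]
We may therefore use a step (O), followed by a step (L) with side word $vu$.
\end{proof}

\subsection{Conservativity and invertibility}

\begin{cor}\label{cor:cons}
We have $a^{(k)}\To b^{(k)}$ if and only if $a\le_kb$.
\end{cor}
\begin{proof}
A monotone chain between letters of the same level is flat. So necessity follows from Lemma~\ref{lem:chain}, Theorem~\ref{thm:nf} and Lemma~\ref{lem:flat}(c). Sufficiency is (ord).
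\end{proof}

\begin{prop}\label{prop:inv}
For all words $w$, all $y,c\in A$ and all $k$,
\begin{align*}
w\,y^{(k+1)}\To c^{(k)}\quad&\text{if and only if}\quad w\To(c+y)^{(k)},\\
y^{(k-1)}\,w\To c^{(k)}\quad&\text{if and only if}\quad w\To(y+c)^{(k)}.
\end{align*}
\end{prop}
\begin{proof}
By mirror symmetry it is enough to prove the first line. Sufficiency is (right). For necessity, take a monotone chain from $y^{(k+1)}$ to $c^{(k)}$ with word $w$. It consists of
\begin{itemize}
\item a flat chain from $y^{(k+1)}$ to some $q^{(k+1)}$, with word $v_1$;
\item a step $(\dn)$ to some $p^{(k)}$, with side word $u\To(p+q)^{(k)}$;
\item a flat chain from $p^{(k)}$ to $c^{(k)}$, with word $v_2$.
\end{itemize}
Thus $w=v_2uv_1$. Parts (b) and (a) of Lemma~\ref{lem:flat} give
\[
(p+q)^{(k)}\,v_1\To(p+y)^{(k)}\qquad\text{and}\qquad v_2\,(p+y)^{(k)}\To(c+y)^{(k)} .
\]
Two cuts now give $v_2uv_1\To(c+y)^{(k)}$.
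\end{proof}

\section{The complemented completion}\label{sec:compl}

In this section we turn the calculus into an algebra. Its elements are sets of words, and complementation is orthogonality with respect to the words that lie below $0$.

\subsection{Null words}

\begin{lem}
Whether $w\To0^{(k)}$ holds does not depend on $k$.
\end{lem}
\begin{proof}
Suppose $w\To0^{(k)}$. Since $0_k=1_{k+1}$, we can apply (left) at level $k+1$ with second premise $\ve\To(1+0)^{(k+1)}$, which is an instance of (one). This gives $w\To0^{(k+1)}$. The mirror argument gives $w\To0^{(k-1)}$.
\end{proof}

We call $w$ \emph{null} when these sequents hold. Taking $c=0_k$ in Proposition~\ref{prop:inv} gives
\begin{equation}\label{eq:null}
w\To a^{(k)}\quad\iff\quad w\,a^{(k+1)}\text{ is null}\quad\iff\quad a^{(k-1)}\,w\text{ is null}.
\end{equation}
Write $u^{+2}$ for the word $u$ with every level raised by $2$, and similarly $u^{-2}$.

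\begin{lem}\label{lem:null}
For all words $u,v,w$:
\begin{enumerate}
\item[(a)] $uv$ is null if and only if $v\,u^{+2}$ is null;
\item[(b)] $w\,a^{(k)}b^{(k)}$ is null if and only if $w\,(a\cdot b)^{(k)}$ is null;
\item[(c)] $w\,1^{(k)}$ is null if and only if $w$ is null.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), apply \eqref{eq:null} to one letter of $u$ at a time. For (b), by \eqref{eq:null} the first word is null if and only if $w\,a^{(k)}\To b^{(k-1)}$. By Proposition~\ref{prop:inv} this is equivalent to $w\To(b+a)^{(k-1)}$. Since $b+_{k-1}a=a\cdot_kb$, a second use of \eqref{eq:null} finishes the proof. Part (c) is \eqref{eq:null} together with $1_k=0_{k-1}$.
\end{proof}

\subsection{Closed sets}

For a set of words $X$, put
\[
X^r=\{v\mid uv\text{ is null for all }u\in X\},\qquad
X^\ell=\{u\mid uv\text{ is null for all }v\in X\}.
\]
Lemma~\ref{lem:null}(a) gives $X^r=(X^{+2})^\ell$ and $X^\ell=(X^{-2})^r$. So the sets of the form $X^r$ are the same as the sets of the form $X^\ell$, and we call them \emph{closed}. The least closed set containing $X$ is $\overline X=X^{r\ell}=X^{\ell r}$. Let $\widehat A$ be the complete lattice of closed sets, and define
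\[
X\cdot Y=\overline{XY},\qquad 1=\overline{\{\ve\}},\qquad X+Y=(Y^r\cdot X^r)^\ell,\qquad 0=\{\ve\}^\ell=\{\ve\}^r,
\]
where $XY$ is the set of concatenations.

\begin{prop}\label{prop:phase}
$\widehat A$ is a complete complemented $\ell$-bimonoid, with $\rn X=X^r$ and $\lt X=X^\ell$.
\end{prop}
\begin{proof}
For any sets $Y,Z$ we have
\[
\{u\mid uY\subseteq Z^\ell\}=(YZ)^\ell,\qquad \{v\mid Yv\subseteq Z^r\}=(ZY)^r .
\]
Thus both residuals of a closed set by an arbitrary set are closed. It follows that $\overline X\,\overline Y\subseteq\overline{XY}$, and that $(\widehat A,\cdot,1)$ is a complete residuated lattice. The two residuals of $0$ by $X$ are $X^r$ and $X^\ell$, and $X^{r\ell}=X=X^{\ell r}$ when $X$ is closed. This says that the residuated lattice is involutive. The displayed definition of $+$ is the usual one by which an involutive residuated lattice is a complemented $\ell$-bimonoid \cite{GP23}.
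\end{proof}

\subsection{The embedding}

\begin{thm}\label{thm:A}
Every bimonoid $A$ embeds into the complete complemented $\ell$-bimonoid $\widehat A$.
\end{thm}
\begin{proof}
Put $h_k(a)=\{w\mid w\To a^{(k)}\}$. By \eqref{eq:null},
\[
h_k(a)=\{a^{(k+1)}\}^\ell=\{a^{(k-1)}\}^r,
\]
so this set is closed. It contains $a^{(k)}$. If $w\in h_k(a)$ and $a^{(k)}v$ is null, then $wv$ is null by cut. Hence $h_k(a)$ is the closure of $\{a^{(k)}\}$, and consequently
\[
h_k(a)^r=\{a^{(k)}\}^r=h_{k+1}(a).
\]
Lemma~\ref{lem:null}(b) and (c) give
\[
h_k(a)\cdot h_k(b)=\{a^{(k)}b^{(k)}\}^{\ell r}=\{(a\cdot b)^{(k)}\}^{\ell r}=h_k(a\cdot_kb),
\qquad h_k(1_k)=\{\ve\}^{\ell r}=1 .
\]
In particular $h=h_0$ preserves $\cdot$ and $1$. It preserves $0$ by the definition of null words. It preserves $+$ because $a+b=b\cdot_1a$, so that
\[
h(a+b)=h_1(b\cdot_1a)^\ell=\bigl(h(b)^r\cdot h(a)^r\bigr)^\ell=h(a)+h(b).
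\]
Finally, $h(a)\subseteq h(b)$ if and only if $a^{(0)}\To b^{(0)}$. By Corollary~\ref{cor:cons} this holds if and only if $a\le b$.
\end{proof}

\begin{cor}
A sequent is derivable if and only if it holds under every homomorphism from $A$ to a complemented bimonoid.
\end{cor}
\begin{proof}
One direction is Proposition~\ref{prop:sound}. For the other, $h$ interprets a word $w$ as $\overline{\{w\}}$ and a letter $c^{(k)}$ as $h_k(c)$.
\end{proof}

\begin{cor}\label{cor:chains}
Every subalgebra of a product of totally ordered $\ell$-bimonoids embeds, as an $\ell$-bimonoid, into a complemented $\ell$-bimonoid.
\end{cor}
\begin{proof}
A monotone map from a chain to a lattice preserves binary joins and meets. Apply Theorem~\ref{thm:A} to each factor.
\end{proof}

\subsection{Related work}

The passage from null words to $\widehat A$ is Abrusci's phase semantics \cite{Abr91}, or the involutive frames of Galatos and Jipsen \cite{GJ13}. What has to be supplied for a given bimonoid is Corollary~\ref{cor:cons} and Lemma~\ref{lem:null}. In the commutative case a word can be sorted and multiplied out, so that one inequality of $A$ decides whether it is null. This is the mechanism of \cite{GP23}, and it is not available here.

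Blute, Cockett, Seely and Trimble \cite{BCST96} used proof nets to show that adding negation to a linearly distributive category is fully faithful. We know their theorem in the symmetric setting; the correctness criterion for the nonsymmetric nets was worked out later by Schneck \cite{Sch99}. A planar version of their argument would give another proof of the first half of our problem. It would not bear on joins.

Adjoints for a single composition are freely adjoined in \cite{DPP03,Del20,CSV21,CSZ25}, and for $(\infty,2)$-categories by Abell\'an \cite{Abe26}.

\section{A join that cannot be preserved}\label{sec:counter}

Corollary~\ref{cor:chains} and the commutative theorem might suggest that Theorem~\ref{thm:A} extends to all $\ell$-bimonoids. In this section we show that it does not. We first prove the law announced in the Introduction. We then give a second cut-free calculus, in which a sequent is a fixed tree, and obtain a finite countermodel from the failure of proof search in it.

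\subsection{A law of complemented bimonoids}

\begin{prop}\label{prop:law}
Let $B$ be a complemented bimonoid with $0\le1$, and let $b,c,d,e,g,s\in B$ be such that $b\vee d$ exists. Then \eqref{eq:hyp} implies \eqref{eq:concl}.
\end{prop}
\begin{proof}
By \eqref{eq:res}, $1\le p+q$ is equivalent to $\rn q\le p$, and $p\le q$ is equivalent to $p\cdot\rn q\le0$. The last two hypotheses therefore give
\[
\rn s\le b\vee d,\qquad\qquad \rn g\le\rn\rn(c\cdot e)=\rn\rn c\cdot\rn\rn e .
\]
Put $x=b+s+e$. We have to show that $e\cdot\rn(c\cdot x)\cdot\rn g\cdot\rn d\le0$. Now
\[
\rn(c\cdot x)\cdot\rn g\;\le\;(\rn x+\rn c)\cdot\rn\rn c\cdot\rn\rn e\;\le\;\rn x\cdot\rn\rn e\;=\;\rn e\cdot\rn s\cdot\rn b\cdot\rn\rn e .
\]
Since multiplication preserves the join $b\vee d$, it suffices to prove
\begin{equation}\label{eq:hex}
e\cdot\rn e\cdot a\cdot\rn b\cdot\rn\rn e\cdot\rn d\;\le\;0\qquad\text{for }a=b\text{ and for }a=d .
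\end{equation}
For $a=b$, use in turn $b\cdot\rn b\le0\le1$, then $\rn e\cdot\rn\rn e\le0\le1$, and then $e\cdot\rn d\le0$. For $a=d$, use $e\cdot\rn e\le1$, then $\rn b\cdot\rn\rn e\le\rn e\cdot\rn\rn e\le1$, and then $d\cdot\rn d\le0$.
\end{proof}

\begin{rem}
Cut the word in \eqref{eq:hex} after its third letter. The two cancellations then have the shapes of the two endomorphisms of $LRL$ in the free adjunction $L\dashv R$: the identity, and a counit followed by a unit. These appear in \cite{CSZ25} as the endomorphisms of $f^+f^-f^+\ast$. The rest of this section shows that no single tree accommodates both.
\end{rem}

\subsection{Sequents as trees}

\emph{Inputs} $P$ and \emph{outputs} $Q$ are the expressions generated by
\begin{align*}
P&::=\at b\mid\at c\mid\at d\mid\at e\mid\iota\mid P\otimes P\mid Q\triangleright P\mid P\triangleleft Q,\\
Q&::=\at b\mid\at c\mid\at d\mid\at e\mid\at g\mid\at s\mid\at t\mid o\mid Q\oplus Q\mid P\backslash Q\mid Q/P .
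\end{align*}
The sans-serif symbols are \emph{atoms}, and $\iota$ and $o$ are \emph{units}. In this section a sequent is a pair $P\vdash Q$. The axioms are
\[
\at b\vdash\at b,\qquad\at c\vdash\at c,\qquad\at d\vdash\at d,\qquad\at e\vdash\at e,\qquad\at e\vdash\at b,\qquad\at e\vdash\at d .
\]
The \emph{reversible rules} allow us to pass between any two sequents on the same line below:
\begin{gather*}
P\otimes P'\vdash Q,\qquad P'\vdash P\backslash Q,\qquad P\vdash Q/P';\\
P\vdash Q\oplus Q',\qquad Q\triangleright P\vdash Q',\qquad P\triangleleft Q'\vdash Q;\\
(P\otimes P')\otimes P''\vdash Q,\qquad P\otimes(P'\otimes P'')\vdash Q;\\
P\vdash(Q\oplus Q')\oplus Q'',\qquad P\vdash Q\oplus(Q'\oplus Q'');\\
P\vdash Q,\qquad\iota\otimes P\vdash Q,\qquad P\otimes\iota\vdash Q,\qquad P\vdash o\oplus Q,\qquad P\vdash Q\oplus o .
\end{gather*}
The first two lines are the \emph{display rules}. Three further rules express \eqref{eq:D} and $0\le1$:
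\[
\rl{P'\vdash(P\backslash Q)\oplus Q'}{P\otimes P'\vdash Q\oplus Q'}{D1}\qquad
\rl{P\vdash Q\oplus(Q'/P')}{P\otimes P'\vdash Q\oplus Q'}{D2}\qquad
\rl{P\vdash o\quad\iota\vdash Q}{P\vdash Q}{mix}
\]
The last three rules are specific to \eqref{eq:hyp} and \eqref{eq:concl}:
\[
\rl{\at b\vdash Q\quad\at d\vdash Q}{\iota\vdash Q\oplus\at s}{S}\qquad
\rl{\at c\otimes\at e\vdash Q}{\iota\vdash\at g\oplus Q}{G}\qquad
\rl{P\vdash\at c\quad P'\vdash(\at b\oplus\at s)\oplus\at e}{P\otimes P'\vdash\at t}{T}
\]
A \emph{theory} is a set of sequents that contains the axioms and is closed under all these rules. There is no cut rule.

\subsection{From theories to $\ell$-bimonoids}

Fix a theory. For a set $X$ of inputs, let $X^\up$ be the set of outputs $Q$ such that $P\vdash Q$ is in the theory for all $P\in X$. Define $Y^\dn$ dually for a set $Y$ of outputs. Let $\mathcal A$ be the complete lattice of sets $X$ with $X=X^{\up\dn}$, and put
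\[
X\cdot X'=(X\otimes X')^{\up\dn},\qquad 1=\{\iota\}^{\up\dn},\qquad X+X'=(X^\up\oplus X'^\up)^\dn,\qquad 0=\{o\}^\dn,
\]
where $\otimes$ and $\oplus$ act elementwise on sets.

\begin{prop}\label{prop:galois}
$\mathcal A$ is an $\ell$-bimonoid with $0\le1$, and it has elements $b,c,d,e,g,s$ satisfying \eqref{eq:hyp}. If they satisfy \eqref{eq:concl}, then the theory contains $\at e\vdash(\at d\oplus\at g)\oplus\at t$.
\end{prop}
\begin{proof}
The display rules let us isolate either operand of $\otimes$ or $\oplus$. Hence, for arbitrary sets $X,X'$ of inputs and $Y,Y'$ of outputs,
\begin{equation}\label{eq:gen}
X^{\up\dn}\cdot X'^{\up\dn}=(X\otimes X')^{\up\dn},\qquad\qquad Y^\dn+Y'^\dn=(Y\oplus Y')^\dn .
\end{equation}
With the other reversible rules, this makes both operations associative and unital. Joins in $\mathcal A$ are closures of unions, and $Y^\dn\cap Y'^\dn=(Y\cup Y')^\dn$. So \eqref{eq:gen} also shows that $\cdot$ distributes over joins and $+$ over meets.

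Let $X,X',X''\in\mathcal A$. To prove $X\cdot(X'+X'')\subseteq(X\cdot X')+X''$, take $P\in X$, $P'\in X'+X''$, $Q\in(X\cdot X')^\up$ and $Q'\in X''^\up$. By a display rule, $P\backslash Q\in X'^\up$. So the theory contains $P'\vdash(P\backslash Q)\oplus Q'$, and (D1) gives $P\otimes P'\vdash Q\oplus Q'$, as required. The other law in \eqref{eq:D} follows in the same way from (D2). The rule (mix) says that $0\subseteq1$.

Put $e=\{\at e\}^{\up\dn}$, and for $q=b,c,d,g,s$ put $q=\{\at q\}^\dn$. By the axioms, the inputs $\at b,\at c,\at d$ belong to $b,c,d$ respectively, and $e$ is contained in $b$, in $d$ and in $\{\at e\}^\dn$. Every $Q\in(b\vee d)^\up$ satisfies the premises of (S), so $\iota\in(b\vee d)+s$ by \eqref{eq:gen}. Every $Q\in(c\cdot e)^\up$ satisfies the premise of (G), so $\iota\in g+(c\cdot e)$. This proves \eqref{eq:hyp}.

Finally, \eqref{eq:gen} gives $b+s+e\subseteq\{(\at b\oplus\at s)\oplus\at e\}^\dn$, and then (T) gives $c\cdot(b+s+e)\subseteq\{\at t\}^\dn$. So the right side of \eqref{eq:concl} is contained in $\{(\at d\oplus\at g)\oplus\at t\}^\dn$. The left side contains $\at e$.
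\end{proof}

\subsection{Directed linkings}

We draw a sequent $P\vdash Q$ as a plane tree, obtained by joining the roots of the syntax trees of $P$ and $Q$ by one edge. All inner nodes have degree three. We direct the root edge of every input subexpression away from that subexpression, and the root edge of every output subexpression towards it. Input atoms are thus sources and output atoms are sinks. The nodes $\otimes$, $\backslash$, $/$ have two incoming edges, and the nodes $\oplus$, $\triangleright$, $\triangleleft$ have two outgoing edges.

The \emph{boundary} of the sequent is the cyclic word $\partial P\,\partial Q$ listing the atoms around the tree. Explicitly, $\partial$ sends an input atom $\at p$ to $\ia p$, an output atom to itself, and a unit to the empty word. It concatenates the two operands of a compound output in the written order, and those of a compound input in the reverse order. The display rules do not change the directed plane tree. The other reversible rules, (D1) and (D2) do not change the boundary.

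\begin{defi}
A \emph{linking} of a sequent is a partition of its atom occurrences into pairs, each consisting of an input $\at p$ and an output $\at q$, such that:
\begin{itemize}
\item $\at p\vdash\at q$ is an axiom;
\item the path in the tree from $\at p$ to $\at q$ is directed;
\item no two pairs alternate around the boundary.
\end{itemize}
\end{defi}

\begin{lem}\label{lem:link}
Every axiom has a linking. If the premises of a reversible rule, (D1), (D2) or (mix) have linkings, then so does the conclusion.
\end{lem}
\begin{proof}
The reversible rules do not change which atoms are joined by directed paths. In the premise of (D1), directed paths can pass between the four subexpressions from $P'$ to $Q$, from $P'$ to $Q'$, and from $P$ to $Q$. All these passages exist in the conclusion. The same holds for (D2). For (mix), take the union of the two linkings. They occupy complementary arcs of the boundary, and their paths lie inside $P$ and inside $Q$.
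\end{proof}

A \emph{subword} of a cyclic word is obtained by deleting any set of letters.

\begin{lem}\label{lem:cross}
Suppose that the boundary of $\iota\vdash Q\oplus\at s$ is a subword of $\ia e\,\at d\,\ia e\,\at b\,\at s\,\at e$. Then $\at b\vdash Q$ and $\at d\vdash Q$ do not both have linkings.
\end{lem}
\begin{proof}
We use the following fact. In a plane tree whose inner nodes have degree three, two leaf-to-leaf paths with alternating endpoints share an edge. Indeed, they share a node by planarity, and each uses two of the three edges at that node.

The two sequents have the same tree and differ only in the label of one input leaf, which we call $\alpha$. The atoms of this tree occur in the cyclic order
\[
\ia e_1,\quad\at d,\quad\ia e_2,\quad\at b,\quad\alpha,\quad\at e,
\]
where any of them other than $\alpha$ might be absent. Suppose that both sequents have linkings. In one, $\alpha$ must be paired with $\at d$, and in the other with $\at b$. So $\at d$ and $\at b$ are present, and there are directed paths from $\alpha$ to both.

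The pair $\{\alpha,\at d\}$ separates $\ia e_2,\at b$ from $\at e,\ia e_1$. Hence $\ia e_2$ is present and is paired with $\at b$ in that linking, which gives a directed path from $\ia e_2$ to $\at b$. In the other linking $\ia e_2$ is paired with $\at d$ or with $\at e$. If it is paired with $\at e$, then the directed paths from $\ia e_2$ to $\at e$ and from $\alpha$ to $\at d$ have alternating endpoints. They share an edge, and can be spliced there. In either case there is a directed path from $\ia e_2$ to $\at d$.

Thus each of $\alpha,\ia e_2$ has a directed path to each of $\at b,\at d$. The undirected paths joining $\alpha$ to $\ia e_2$ and $\at b$ to $\at d$ have alternating endpoints, so they share an edge. One of $\alpha,\ia e_2$ lies on the side of the head of this edge, and one of $\at b,\at d$ lies on the side of its tail. The path from the former to the latter traverses the edge backwards, which is a contradiction.
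\end{proof}

\subsection{The finite counterexample}

We now list the sequents that can obstruct a search for a proof of $\at e\vdash(\at d\oplus\at g)\oplus\at t$. Call a sequent \emph{bad} if one of the following holds.
\begin{enumerate}
\item Its boundary contains $\at t$ and is a subword of $\ia e\,\at d\,\at g\,\at t$ or of $\ia e\,\at d\,\ia e\,\ia c\,\at t$.
\item Its boundary contains $\at s$ and is a subword of $\ia e\,\at d\,\ia e\,\at b\,\at s\,\at e$.
\item Its boundary contains $\at c$ and is a subword of $\ia e\,\at d\,\ia e\,\at c$.
\item Its boundary is a subword of $\ia e\,\at d\,\ia e\,\at b\,\ia b\,\at e$ or of $\ia e\,\at d\,\ia e\,\at b\,\ia d\,\at e$, and it has no linking.
\end{enumerate}

\begin{lem}\label{lem:theory}
The sequents that are not bad form a theory.
\end{lem}
\begin{proof}
No axiom is bad: its boundary is not of the first three kinds, and it has a linking. We show that a rule with a bad conclusion has a bad premise.

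For the reversible rules, (D1) and (D2), this follows from the invariance of the boundary and Lemma~\ref{lem:link}. For (mix), the boundaries of the premises are subwords of the boundary of the conclusion. In cases (1)--(3), the premise containing the distinguished atom is bad. In case (4), one of the premises has no linking by Lemma~\ref{lem:link}.

A bad conclusion of (G) contains $\at g$, so it falls under (1). The boundary of the premise is obtained by replacing $\at g$ with $\ia e\,\ia c$, so the premise also falls under (1).

A bad conclusion of (T) falls under (1), and its boundary is $\partial P'\,\partial P\,\at t$. It contains at most one letter from $\{\at g,\ia c\}$. If $\partial P$ contains neither, then the first premise, with boundary $\partial P\,\at c$, falls under (3). Otherwise $\partial P'$ contains neither, and the second premise, with boundary $\partial P'\,\at b\,\at s\,\at e$, falls under (2).

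A bad conclusion of (S) falls under (2). The boundaries of the premises are obtained by replacing $\at s$ with $\ia b$ and with $\ia d$. By Lemma~\ref{lem:cross}, one of the premises falls under (4).
\end{proof}

\begin{thm}\label{thm:B}
There is a finite $\ell$-bimonoid $\mathcal A$, with elements $b$ and $d$, such that no embedding of the bimonoid $\mathcal A$ into a complemented bimonoid preserves the join $b\vee d$. In particular, $\mathcal A$ does not embed into any complemented $\ell$-bimonoid.
\end{thm}
\begin{proof}
Let $\mathcal A$ be the $\ell$-bimonoid associated with the theory of Lemma~\ref{lem:theory}. The sequent $\at e\vdash(\at d\oplus\at g)\oplus\at t$ has boundary $\ia e\,\at d\,\at g\,\at t$, so it is bad. By Proposition~\ref{prop:galois}, $\mathcal A$ satisfies $0\le1$ and \eqref{eq:hyp}, but not \eqref{eq:concl}. An embedding into a complemented bimonoid that preserved $b\vee d$ would preserve these hypotheses. The image would satisfy \eqref{eq:concl} by Proposition~\ref{prop:law}, and the embedding would reflect this inequality, a contradiction.

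It remains to see that $\mathcal A$ is finite. Each of its elements is an intersection of sets $\{Q\}^\dn$. If $Q$ has more than six atom occurrences, then no sequent $P\vdash Q$ is bad, so $\{Q\}^\dn$ is the set of all inputs. Otherwise, whether $P\vdash Q$ is bad depends on $Q$ only through three pieces of data: the word $\partial Q$, the pairs of atoms of $Q$ joined by a directed path, and the atoms of $Q$ reached by a directed path from its root edge. These data take finitely many values. So there are finitely many sets $\{Q\}^\dn$.
\end{proof}

\begin{cor}
There is a finite nonsymmetric linearly distributive category with binary coproducts, preserved by $\otimes$ in each variable, that admits no full functor to a nonsymmetric $*$-autonomous category preserving the two tensor products, their units and binary coproducts.
\end{cor}
\begin{proof}
Regard $\mathcal A$ as a category. The posetal reflection of a $*$-autonomous category is a complemented bimonoid, in which coproducts become joins. A functor as in the statement would therefore induce an embedding of the kind excluded by Theorem~\ref{thm:B}.
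\end{proof}

\subsection{Related work}

The display rules are due to Belnap \cite{Bel82}; see Gor\'e \cite{Gor98} for their use with two substructural products. The algebra $\mathcal A$ is a two-sided version of the Galois algebra of a residuated frame \cite{GJ13}. Obtaining a finite model by accepting every sequent that is irrelevant to one failed proof search is a device of Okada and Terui \cite{OT99}. The counterexample depends on planarity through Lemma~\ref{lem:cross}, as it must in view of the commutative results of \cite{GP23,Shu21}.

\section{Conclusion and future directions}\label{sec:concl}

Complements can be adjoined to every bimonoid, but not always in a way that respects its joins. Both facts concern the same operation. The complements in a single derivation can be removed by straightening its zigzags. A case distinction on a join may require two derivations to be straightened into the same tree, and this can be impossible.

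We have not described the $\ell$-bimonoids that do embed. They include the commutative ones and those of Corollary~\ref{cor:chains}, and they satisfy the law of Proposition~\ref{prop:law}. We do not know whether finitely many such laws characterize them. Our counterexample is finite, but we have not determined its size or that of a smallest one.

We have also worked only with posets. To extend Theorem~\ref{thm:A} to nonsymmetric linearly distributive categories by this method, one would need the rewriting of Theorem~\ref{thm:nf} to be confluent up to a suitable permutation equivalence of derivations. We have not proved this.

\end{document}
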